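\documentclass[12pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\balp}{\bm\alpha}
\newcommand{\bbet}{\bm\beta}
\newcommand{\bome}{\bm\omega}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
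\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Kurzweil's theorem for skew-shifts]{Kurzweil's theorem for the moment curve and for skew-shifts of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge2$, and let $T$ be a skew-shift of the $d$-dimensional torus with irrational frequency $\alpha$. We prove that the Khintchine-type dichotomy of twisted Diophantine approximation holds for every orbit of $T$ and every non-increasing sequence of radii if and only if
\[
\inf_{q\in\N}q^{\,d-1+1/d}\|q\alpha\|>0.
\]
The same criterion governs the single sequence $(n\alpha,n^2\alpha,\ldots,n^d\alpha)$. It holds for all real algebraic irrationals, and setting $d=1$ gives Kurzweil's theorem. This resolves, for skew-shifts and cubic targets, a problem of Chow and Zhou. We also obtain an asymptotic count of the solutions and a Jarn\'ik-type theorem. These results come from an equidistribution estimate that is valid down to the mean spacing $N^{-1/d}$, with no loss. Finally, if $P$ is any polynomial of degree $d$ with irrational leading coefficient, we show that $\liminf n^{1/d}\|P(n)-\beta\|=0$ for almost every $\beta$.
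\end{abstract}

\maketitle

\section{Introduction}

In 1916, Weyl \cite{Weyl} proved that if $\alpha$ is irrational then the sequence
\begin{equation}\label{moment}
(n\alpha,n^2\alpha,\ldots,n^d\alpha)\qquad(n\in\N)
\end{equation}
is uniformly distributed in $\bT^d=\R^d/\Z^d$. In particular, it comes arbitrarily close to every target. This paper is about how quickly it does so.

For a sequence $\bome=(\bome_n)_{n\in\N}$ in $\bT^d$ and a function $\psi\colon\N\to(0,\frac12)$, put
\[
\cT(\bome,\psi):=\{\bbet\in\bT^d\colon\|\bome_n-\bbet\|<\psi(n)\text{ for infinitely many }n\},
\]
where $\|\cdot\|$ is the distance to $\Z^d$ in the supremum norm. Write $\cL^d$ for Lebesgue measure. We say that $\bome$ has the \emph{Kurzweil property} if, for every non-increasing $\psi$,
\begin{equation}\label{dichotomy}
\cL^d\big(\cT(\bome,\psi)\big)=\begin{cases}
0,&\text{if }\sum_{n=1}^\infty\psi(n)^d<\infty,\\[1mm]
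1,&\text{if }\sum_{n=1}^\infty\psi(n)^d=\infty.
\end{cases}
\end{equation}

\subsection{Twisted Diophantine approximation}
The model result concerns linear sequences.

\begin{thm}[Kurzweil \cite{Kur}]\label{kurzweil}
The sequence $(n\alpha)_{n\in\N}$ in $\bT$ has the Kurzweil property if and only if $\inf_{q\in\N}q\|q\alpha\|>0$.
\end{thm}

Some statements survive for every irrational $\alpha$. Kim \cite{Kim} showed that $\liminf n\|n\alpha-\beta\|=0$ for almost all $\beta$. Bugeaud \cite{Bug} and Schmeling--Troubetzkoy \cite{ST} showed that the targets approximable at the rate $n^{-\tau}$, where $\tau>1$, form a set of Hausdorff dimension $1/\tau$. Fuchs and Kim \cite{FK} found a zero--one criterion for all irrational $\alpha$, and Kim and Neckrasov \cite{KN} have recently obtained one for arbitrary systems of linear forms, under a regularity assumption on $\psi$. Hauke has proved Kurzweil-type theorems along the primes and related sequences; see the account in \cite[\S1.1]{KN}.

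\subsection{Matrix transformations and polynomial sequences}
Chow and Zhou studied sequences $(A_n\balp)_{n\in\N}$, where the $A_n$ are integral matrices. For cubic targets, one of their results reads as follows.

\begin{thm}[Chow--Zhou \cite{CZ}]\label{CZ}
Fix $\psi$, and let $A_1,A_2,\ldots$ be integral $d\times d$ matrices with $\det(A_n-A_m)\ne0$ for $m\ne n$. Then \eqref{dichotomy} holds for $\bome=(A_n\balp)_{n\in\N}$, for almost every $\balp$.
\end{thm}

The exceptional set in this theorem depends on $\psi$, and one cannot tell whether a given $\balp$ belongs to it. Chow and Zhou raised the problem of proving results of this kind under a Diophantine condition on $\balp$.

The sequence \eqref{moment} is a basic non-linear test case. Its differences do not form a lattice, so the geometry of numbers behind Theorem \ref{kurzweil} does not apply. Pointwise bounds for exponential sums also fall far short. The main conjecture in Vinogradov's mean value theorem \cite{BDG,Woo19} saves a power of $N$ of order $d^{-2}$ in a Weyl sum of length $N$. Inserted into the Fourier expansion of a cube, this reaches radii $N^{-\eta}$ with $\eta$ of order $d^{-3}$. The dichotomy \eqref{dichotomy} requires information at radius $N^{-1/d}$, and it does not tolerate even a logarithmic loss.

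\subsection{Results}
From now on $d\ge2$, and
\[
\kappa:=d-1+\frac1d.
\]
By a \emph{skew-shift} we mean a map $T\bx=A\bx+\bb$ of $\bT^d$, where $\bb\in\R^d$ and $A$ is an integral matrix with
\[
(A-I)^d=0,\qquad(A-I)^{d-1}\ne0.
\]
Up to sign, there is a unique primitive integral linear form $\pi$ with $\pi\circ A=\pi$. We call $\alpha=\pi(\bb)$ the \emph{frequency} of $T$.

\begin{example}\label{ex}
The standard skew-shift is
\[
(x_1,\ldots,x_d)\mapsto(x_1+\alpha,x_2+x_1,\ldots,x_d+x_{d-1}).
\]
The sequence \eqref{moment} is the orbit of $\bm0$ under the skew-shift whose $j$th coordinate is $\alpha+\sum_{i=1}^j\binom jix_i$. Both maps have frequency $\alpha$.
\end{example}

Our main result determines exactly when the orbits have the Kurzweil property.

\begin{thm}\label{t1}
Let $T$ be a skew-shift of $\bT^d$ with irrational frequency $\alpha$. The following are equivalent.
\begin{enumerate}
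\item[(a)] We have
\begin{equation}\label{dio}
\inf_{q\in\N}q^\kappa\|q\alpha\|>0.
\end{equation}
\item[(b)] Every orbit $(T^n\bx)_{n\in\N}$ has the Kurzweil property.
\item[(c)] The sequence $(n\alpha,n^2\alpha,\ldots,n^d\alpha)_{n\in\N}$ has the Kurzweil property.
\end{enumerate}
Suppose these hold, let $\bx\in\bT^d$, and let $\psi$ be non-increasing with $\Psi(N):=\sum_{n\le N}(2\psi(n))^d\to\infty$. Then, for almost every $\bbet$, as $N\to\infty$,
\begin{equation}\label{count}
\#\{n\le N\colon\|T^n\bx-\bbet\|<\psi(n)\}=\Psi(N)+O\big(\Psi(N)^{1-1/(8d^4)}\big).
\end{equation}
\end{thm}

\begin{rem}
For $d=1$, condition \eqref{dio} would be that of Theorem \ref{kurzweil}, which almost no number satisfies. For $d\ge2$ we have $\kappa>1$. Hence \eqref{dio} holds for every real algebraic irrational, by Roth's theorem, and fails only on a set of Hausdorff dimension $2d/(d^2+1)$, by the Jarn\'ik--Besicovitch theorem.
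\end{rem}

\begin{rem}
Put $A_n=I+A+\cdots+A^{n-1}$. Then $\det(A_n-A_m)=(n-m)^d$, and
\begin{equation}\label{An}
T^n\bx=\bx+A_n\balp,\qquad\text{where }\balp=(A-I)\bx+\bb\text{ and }\pi(\balp)=\alpha.
\end{equation}
For these matrices and monotonic $\psi$, Theorem \ref{t1} therefore replaces `almost every $\balp$' in Theorem \ref{CZ} by an explicit condition on $\pi(\balp)$, and no weaker condition on $\pi(\balp)$ will do. The condition does not depend on $\psi$. This is the order of quantifiers in \cite[Conjecture 1.10]{GHSW}, which motivated Theorem \ref{CZ}.
\end{rem}

The mass transference principle gives a Jarn\'ik-type theorem. A \emph{dimension function} is a continuous, non-decreasing $f\colon(0,\infty)\to(0,\infty)$ with $f(0^+)=0$, and $\cH^f$ is the associated Hausdorff measure.

\begin{cor}\label{c1}
Let $\bome$ be an orbit of a skew-shift whose frequency satisfies \eqref{dio}. Let $\psi$ be non-increasing, and let $f$ be a dimension function such that $\rho^{-d}f(\rho)$ is non-increasing. Then
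\[
\cH^f\big(\cT(\bome,\psi)\big)=\begin{cases}
0,&\text{if }\sum_{n=1}^\infty f(\psi(n))<\infty,\\[1mm]
\cH^f(\bT^d),&\text{if }\sum_{n=1}^\infty f(\psi(n))=\infty.
\end{cases}
\]
\end{cor}

Behind Theorem \ref{t1} is the following estimate. It says that $N$ consecutive points of an orbit equidistribute in almost all cubes of radius $\rho$ as soon as $N\rho^d\to\infty$. This range is best possible. We fix the exponents
\begin{equation}\label{exponents}
p=d^2,\qquad p'=\frac p{p-1},\qquad c=\frac1{2d^4},
\end{equation}
and write $E(v)=v^{1/p'}+v^{1-c}$. Note that $1/p'\le1-c<1$.

\begin{thm}\label{t2}
Let $T$ be a skew-shift whose frequency satisfies \eqref{dio}. Then, uniformly for $\bx\in\bT^d$, $N\in\N$ and $0<\rho<\frac12$,
\[
\left(\int_{\bT^d}\Big|\#\{n\le N\colon\|T^n\bx-\bbet\|<\rho\}-N(2\rho)^d\Big|^{p'}\,{\rm d}\bbet\right)^{1/p'}\ll_TE(N\rho^d).
\]
\end{thm}

The theorems of Kim, Bugeaud and Schmeling--Troubetzkoy extend to skew-shifts with no Diophantine hypothesis.

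\begin{thm}\label{t3}
Let $\bome$ be an orbit of a skew-shift of $\bT^d$ with irrational frequency. Then
\[
\liminf_{n\to\infty}n^{1/d}\|\bome_n-\bbet\|=0\qquad\text{for almost every }\bbet\in\bT^d.
\]
Moreover, if $\tau>1/d$ and $\psi(n)=n^{-\tau}$ for large $n$, then $\dim_{\rm H}\cT(\bome,\psi)=1/\tau$.
\end{thm}

\begin{cor}\label{c2}
Let $P$ be a real polynomial of degree $d$ with irrational leading coefficient. Then
\[
\liminf_{n\to\infty}n^{1/d}\|P(n)-\beta\|=0\qquad\text{for almost every }\beta\in\bT.
\]
\end{cor}

For comparison, the exponents that Weyl sums provide in problems on fractional parts have order $d^{-2}$ for general polynomials \cite{Bak}, and order $(d\log d)^{-1}$ for monomials \cite{Woo95}. Those results concern a prescribed target, which Corollary \ref{c2} does not treat.

\subsection{Method}
A point of the torus can be viewed as a polynomial of degree less than $d$, on which $A$ acts by translating the variable. We study the orbit in boxes consisting of points that stay within distance $w$ of one another for a time $S$. For $S\asymp N$ only the rotation by $\alpha$ matters, whereas the theorems concern $S=1$.

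We pass between time scales by an $L^{p'}$ inequality derived from the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}. This step is modelled on the restricted projection theorem of Gan, Guo and Wang \cite{GGW}, and uses the iteration of Pramanik and Seeger \cite{PS}. The idea of applying restricted projections to unipotent orbits is due to Lindenstrauss and Mohammadi \cite{LM}. Close returns of nilflows to rescaled boxes were studied by Flaminio and Forni \cite{FF}.

Decoupling loses a factor $N^\eps$, which we must remove. To do so we couple it with an elementary inequality for very close pairs of points, in the spirit of the contraction inequalities of Eskin, Margulis and Mozes \cite{EMM}. Together they show that the best constant $\cK$ in a weighted estimate over all time scales satisfies $\cK\le\cK/2+O(1)$.

\subsection{Open problems}
We do not treat unipotent matrices with several Jordan blocks, or boxes with unrelated side lengths. It would also be interesting to know whether the exponent $1/d$ in Corollary \ref{c2} can be raised to $1$. In Theorem \ref{t3} the exponent $1/d$ is optimal.

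\subsection*{Notation}
We use $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ in the usual way. Implied constants may depend on $d$, on $\eps$ where it occurs, and on parameters declared to be fixed. Averages over finite sets are denoted by $\E$, and $\|\cdot\|_r$ is the norm in $L^r(\bT^d)$. A \emph{dyadic} number is an integer power of $2$. In addition to \eqref{exponents}, we put
\[
\theta=p'-1,\qquad\gamma=\frac1d,\qquad\sigma=\frac1{\kappa+1}=\frac d{d^2+1}.
\]
Thus $0<\theta<1$, $p'/\theta=p$, $\sigma<\gamma\le\frac12$ and $1-\sigma=\kappa\sigma$.

\section{Preliminaries}

\subsection{Polynomial coordinates}\label{coords}
Let $V$ be the space of real polynomials $f(u)=\sum_{i=0}^{d-1}f_iu^i$, and let $\Lambda\subset V$ be the lattice of those with integer coefficients. We identify $V$ with $\R^d$ and $V/\Lambda$ with $\bT^d$. Define
\[
(U^tf)(u)=f(u+t),\qquad|f|_S=\max_i|f_i|S^i\qquad(S\ge1).
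\]
If $t\in\Z$ then $U^t\Lambda=\Lambda$. For $R\ge1$ and $|t|\le S$ we have
\begin{equation}\label{norms}
|f|_S\le|f|_{RS}\le R^{d-1}|f|_S,\qquad|U^tf|_S\asymp|f|_S.
\end{equation}
Let $P$ be a real polynomial of degree $d$ with leading coefficient $\alpha/d$. Its \emph{jets} are
\[
x_n(u)=P(n+u)-\frac\alpha du^d\in V\qquad(n\in\Z).
\]
The coefficient of $u^{d-1}$ in $x_n$ is $n\alpha$ plus a constant, and
\begin{equation}\label{shift}
x_{n+t}-x_{m+t}=U^t(x_n-x_m).
\end{equation}

\begin{lemma}\label{reduction}
Let $T$ be a skew-shift with irrational frequency. There are a linear isomorphism $\Phi\colon V\to\R^d$ with $\Phi(\Lambda)\subseteq\Z^d$, and a non-zero rational multiple $\alpha$ of the frequency, with the following property. Every orbit of $T$ is a translate of $(\Phi(x_n))_n$, where the $x_n$ are the jets of a polynomial of degree $d$ with leading coefficient $\alpha/d$.
\end{lemma}

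\begin{proof}
Choose a rational linear form $\ell$ with $\ell(A-I)^{d-1}\ne0$. The forms $\ell(A-I)^j$ with $0\le j<d$ are linearly independent. Hence the map sending $\mathbf y\in\R^d$ to the polynomial
\[
\ell A^u\mathbf y=\sum_{j<d}\binom uj\ell(A-I)^j\mathbf y
\]
is an isomorphism onto $V$, defined over $\mathbb Q$. After dividing $\ell$ by a suitable integer, its inverse $\Phi$ maps $\Lambda$ into $\Z^d$.

Let $T$ act on $\R^d$, and put $P(n)=\ell T^n\bx=\ell A^n\bx+\ell A_n\bb$, where
\begin{equation}\label{binom}
A_n=\sum_{j<d}\binom n{j+1}(A-I)^j.
\end{equation}
This is a polynomial of degree $d$ with leading coefficient $\ell(A-I)^{d-1}\bb/d!$, and $\ell(A-I)^{d-1}$ is a non-zero rational multiple of $\pi$. Finally, $P(n+u)=\ell A^u(T^n\bx)+\ell A_u\bb$, so $x_n-\Phi^{-1}(T^n\bx)$ does not depend on $n$.
\end{proof}

\begin{lemma}\label{remez}
Let $1\le S\le S'$ be dyadic, and let $0\ne f\in V$ and $w>0$. Among the multiples $t$ of $S$ in $[0,S')$, the proportion with $|U^tf|_S\le w$ is
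\[
\ll\min\{1,w/|f|_{S'}\}^{\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta>0$ be the proportion. For each such $t$ we have $|f|\le dw$ on $[t,t+S]$. The Remez inequality gives $|f|_{S'}\asymp\sup_{[0,S']}|f|\le(4/\vartheta)^{d-1}dw$. The claim follows, as $\vartheta\le1$ and $\gamma\le1/(d-1)$.
\end{proof}

We regard a frequency $\xi\in\R^d$ as the linear form $f\mapsto\sum_i\xi_if_i$, and put $|\xi|_S^*=\max_i|\xi_i|S^{-i}$. Fix a smooth, real, even function $\chi$ that equals $1$ on $[-1,1]^d$ and is supported in $[-2,2]^d$. For $w>0$, let $\Pi_{w,S}$ be the Fourier multiplier with symbol
\[
\chi(w\xi_0,w\xi_1/S,\ldots,w\xi_{d-1}/S^{d-1}),
\]
and set
\[
\Delta_{w,S}=\Pi_{w,S}-\Pi_{2w,S},\qquad\widetilde\Delta_{w,S}=\Pi_{w/2,S}-\Pi_{4w,S}.
\]
The symbol of $\Delta_{w,S}$ is supported where $\frac12\le w|\xi|_S^*\le2$. The symbol of $\widetilde\Delta_{w,S}$ equals $1$ there, and is supported where $\frac14\le w|\xi|_S^*\le4$. All of these operators have kernels of $L^1$ norm $O(1)$. We omit $S$ from the notation when $S=1$.

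\subsection{Auxiliary results}
We need two standard facts about lim sup sets. The first goes back to Cassels (see \cite{BV08}), and the second is the mass transference principle \cite{BV06}.

\begin{lemma}\label{limsup}
Let $B(\mathbf y_n,\rho_n)$ be balls in $\bT^d$ with $\rho_n\to0$.
\begin{enumerate}
\item[(i)] The Lebesgue measure of $\limsup B(\mathbf y_n,C\rho_n)$ is the same for all $C>0$.
\item[(ii)] Let $f$ be a dimension function with $\rho^{-d}f(\rho)$ monotonic. If the set $\limsup B(\mathbf y_n,f(\rho_n)^{1/d})$ has full Lebesgue measure, then
\[
\cH^f\big(\limsup B(\mathbf y_n,\rho_n)\big)=\cH^f(\bT^d).
\]
\end{enumerate}
\end{lemma}

The one deep input is decoupling for the moment curve, in the following form.

\begin{lemma}[Bourgain--Demeter--Guth \cite{BDG}]\label{BDG}
Let $1\le j\le d-1$, let $M\ge2$ be dyadic, and let $\Theta\colon\R^d\to\R^j$ be a linear surjection. For $0\le l<M$, let $F_l$ be a trigonometric polynomial on $\bT^d$ whose frequencies are mapped by $\Theta$ to within $M^{-j}$ of the arc
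\[
\{(v,v^2,\ldots,v^j)\colon l/M\le v\le(l+1)/M\}.
\]
Then, for every $\eps>0$, uniformly in $\Theta$,
\[
\Big\|\sum_lF_l\Big\|_p^p\ll M^{p-1-j(j+1)/2+\eps}\sum_l\|F_l\|_p^p.
\]
\end{lemma}

To obtain this form, start from $\ell^2$ decoupling on $\R^j$ at the exponent $j(j+1)$, as stated in \cite[Theorem 1.2 and Lemma 3.6]{GLYZ}. Apply H\"older's inequality and interpolate with the trivial $L^\infty$ bound, noting that $p\ge j(j+1)$. Fubini's theorem passes from $\R^j$ to $\R^d$. To pass to the torus, multiply by a Schwartz function whose Fourier support shrinks to the origin.

The next lemma adapts this to polynomials that are of unit size near $s$ and grow by a factor $K$ over a distance $R$.

\begin{lemma}\label{annulus}
Fix $C\ge1$. Let $R\ge1$ be dyadic, let $K>0$, and let $\xi\mapsto\varphi_\xi$ be a linear isomorphism $\R^d\to V$. For integers $0\le s<R$, let $F_s$ be a trigonometric polynomial whose frequencies satisfy
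\[
C^{-1}\le|U^s\varphi_\xi|_1\le C,\qquad|\varphi_\xi|_R\ge K/C.
\]
Then, for every integer $0\le r\le d$ and every $\eps>0$,
\[
\Big\|\sum_sF_s\Big\|_p^p\ll R^{p-1+\eps}\,R^{r(r-1)/2}K^{-r}\sum_s\|F_s\|_p^p.
\]
\end{lemma}

\begin{proof}
Let $M$ be a dyadic number, large in terms of $d$, $C$ and $\eps$, and put $\eta=M^{-d}$.

We first localise the coefficients of $U^s\varphi_\xi$. Take a smooth partition of unity on $[-C,C]$ into $O_M(\log2R)$ bump functions, each adapted to an interval of the form $\{y\colon|y-y_0|\le\eta\max(|y_0|,R^{-d})\}$. Apply it to each of the $d$ coefficients of $U^s\varphi_\xi$. The resulting multipliers have kernels of $L^1$ norm $O(1)$, and there are $O_M((\log2R)^d)$ choices of bump functions. By the triangle inequality it suffices to treat one choice, the same for all $s$. We may thus suppose that there is a single $g\in V$ such that every frequency of every $F_s$ satisfies
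\[
|U^s\varphi_\xi-g|_\rho\le\eta\max\{|g|_\rho,1\}\qquad(1\le\rho\le R).
\]
We may also suppose that some $F_s$ is non-zero. Taking $\rho=1$ and $\rho=R$, and using \eqref{norms}, we find that
\begin{equation}\label{model}
|g|_1\asymp1,\qquad|g|_R\gg K,\qquad|U^s\varphi_\xi-g|_\rho\ll\eta|g|_\rho\quad(1\le\rho\le R),
\end{equation}
with constants independent of $M$.

Let $M^m\le R<M^{m+1}$. For $1\le l\le m$, choose an index $j=j(l)$ with $|g|_{M^l}=|g_j|M^{lj}$. Call $l$ \emph{regular} if $|g_i|M^{li}\le\eta|g|_{M^l}$ for all $i\ne j(l)$. The ratio of two of the non-zero terms $|g_i|M^{li}$ is monotonic in $l$, and changes by a factor of at least $M$ at each step. Hence only $O_d(1)$ values of $l$ are irregular.

Let $l$ be regular, and write $\rho=M^l$ and $j=j(l)$. Let $J=[s_0,s_0+\rho)\subseteq[0,R)$, where $s_0\in\Z$, and put $F_J=\sum_{s\in J}F_s$. If $s=s_0+\rho v\in J$, then \eqref{norms} and \eqref{model} show that each frequency of $F_s$ satisfies
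\[
\frac{\varphi_\xi(s_0+\rho u)}{g_j\rho^j}=(u-v)^j+O(M^{-d}),
\]
coefficient by coefficient. Suppose $j\ge1$. For $1\le i\le j$, let $\Theta_i(\xi)$ be the coefficient of $u^{j-i}$ on the left, divided by $(-1)^i\binom ji$. Then $\Theta$ is a linear surjection depending on $J$ but not on $s$, and $\Theta(\xi)=(v,\ldots,v^j)+O(M^{-d})$. As $j<d$ and $M$ is large, Lemma \ref{BDG} gives
\begin{equation}\label{onestep}
\|F_J\|_p^p\le M^{p-1-j(j+1)/2+\eps}\sum_{J'}\|F_{J'}\|_p^p,
\end{equation}
where $J'$ runs over the $M$ consecutive subintervals of $J$ of length $\rho/M$. If $j=0$, then \eqref{onestep} is H\"older's inequality. If $l$ is irregular, H\"older's inequality gives \eqref{onestep} with an extra factor of at most $M^{d^2}$.

Split $[0,R)$ into fewer than $M$ intervals of length $M^m$, and apply \eqref{onestep} for $l=m,\ldots,1$. This yields
\[
\Big\|\sum_sF_s\Big\|_p^p\ll_MR^{p-1+\eps}\prod_{l=1}^mM^{-j(l)(j(l)+1)/2}\sum_s\|F_s\|_p^p.
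\]
For integers $j$ and $r$ we have $j(j+1)/2\ge rj-r(r-1)/2$. Moreover $|g|_{M^l}\le M^{j(l)}|g|_{M^{l-1}}$, so
\[
\prod_{l=1}^mM^{j(l)}\ge\frac{|g|_{M^m}}{|g|_1}\gg_MK.
\]
Therefore $\prod_lM^{-j(l)(j(l)+1)/2}\ll_MR^{r(r-1)/2}K^{-r}$. The logarithmic factors from the localisation are absorbed by adjusting $\eps$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

In this section, the $x_n$ are the jets of a polynomial of degree $d$ with leading coefficient $\alpha/d$, where $\alpha$ is irrational. No implied constant depends on the lower coefficients of the polynomial.

\subsection{The main estimate}
Fix $C_0\ge2$. We call $N\in\N$ \emph{admissible} if there are coprime integers $a$ and $q\ge1$ such that
\begin{equation}\label{admissible}
q\mid N,\qquad|q\alpha-a|\le\frac1q,\qquad\|h\alpha\|\ge\frac1{C_0q^\kappa}\quad(0<h<N).
\end{equation}
Given such an $N$, let $H$ be the dyadic number in $[N,2N)$, and put
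\[
\delta=N^{-1/d},\qquad w_S=\delta S^{(d-1)/2}.
\]
The letter $S$ will denote a dyadic number in $[1,H]$. The box $\{f\in V\colon|f|_S\le w\}$ has volume $2^d(w/w_S)^d/N$, so $w_S$ is the width corresponding to the mean spacing of $N$ points.

Let $\mu_t$ be the uniform probability measure on the points $U^tx_n\in V/\Lambda$ with $0\le n<N$. By \eqref{shift}, it is a translate of the uniform measure on $x_t,\ldots,x_{t+N-1}$. For $0\le n<N$, put
\begin{align*}
X_n&=\{x_{n'}-x_n+z\colon0\le n'<N,\ z\in\Lambda\},\\
m(n,t;w,S)&=\#\{f\in X_n\colon|U^tf|_S\le w\}.
\end{align*}
We measure fluctuations of density, and multiplicity, by
\[
\cD(w,S)=\Big(\E_t\|\Delta_{w,S}\mu_t\|_{p'}^{p'}\Big)^{1/\theta},\qquad
\cM(w,S)=\Big(\E_t\E_n\,m(n,t;w,S)^\theta\Big)^{1/\theta}.
\]
Here $t$ runs over the multiples of $S$ in $[0,H)$. Observe that $\cD(w,S)^{1/p}$ is the $L^{p'}$ norm of $\Delta_{w,S}\mu_t(y)$ as a function of $(t,y)$.

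\begin{pro}\label{main}
If $N$ is admissible, then
\[
\cM(\delta,1)\ll1\qquad\text{and}\qquad\cD(w,1)\ll(\delta/w)^\gamma\quad(w\ge\delta).
\]
The implied constants depend only on $d$ and $C_0$.
\end{pro}

Since $\Delta_w=0$ on the torus for $w>2$, this is trivial for bounded $N$. In proving it we assume that $N$ is large. We begin by comparing the two quantities.

\begin{lemma}\label{compare}
For all $w>0$ and all $S$,
\begin{gather}
\cM(2w,S)\ll\cM(w,S),\qquad\cD(w,S)\ll(w_S/w)^d\cM(w,S),\label{DM}\\
\cM(w_S,S)^{1/p}\ll1+\sum_{k\ge0}\cD(2^kw_S,S)^{1/p}.\label{MD}
\end{gather}
\end{lemma}

\begin{proof}
Let $B_w=\{f\colon|f|_S\le w\}$, let $g_{w,t}$ be the convolution of $\mu_t$ with $\bm1_{B_w}/\cL^d(B_w)$, and put $G(w)=(\E_t\|g_{w,t}\|_{p'}^{p'})^{1/\theta}$. Then
\begin{equation}\label{palm}
\|g_{w,t}\|_{p'}^{p'}=\E_n\frac1{\cL^d(B_w)}\int_{U^tx_n+B_w}g_{w,t}(y)^\theta\,{\rm d}y.
\end{equation}
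The function $2^d(w/w_S)^dg_{w,t}$ is at most $m(n,t;2w,S)$ on $U^tx_n+B_w$, and at least $m(n,t;w/2,S)$ on $U^tx_n+B_{w/2}$. Hence
\[
\cM(w/2,S)\ll(w/w_S)^dG(w)\ll\cM(2w,S).
\]
Covering $B_{2w}$ by $2^d$ translates of $B_w$ shows that $G(2w)\ll G(w)$. The first bound in \eqref{DM} follows, and so does $G(w)\asymp(w_S/w)^d\cM(w,S)$.

The kernel of $\Delta_{w,S}$ is dominated by a combination of translates of $\bm1_{B_w}/\cL^d(B_w)$ with total weight $O(1)$. Thus $\cD(w,S)\ll G(w)$, which gives the second bound.

Finally, majorise $\bm1_{[-1,1]^d}$ by a non-negative Schwartz function with Fourier support in $[-1,1]^d$. After rescaling, this gives $\|g_{w,t}\|_{p'}\ll\|\Pi_{w,S}\mu_t\|_{p'}$. Now \eqref{MD} follows from $\Pi_{w,S}\mu_t=1+\sum_{k\ge0}\Delta_{2^kw,S}\mu_t$.
\end{proof}

\subsection{Changing the time scale}

\begin{lemma}\label{transfer}
Let $R\ge1$ be dyadic with $RS\le H$, and let $w>0$. For every $\eps>0$,
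\[
\cD(w,S)\ll R^\eps\max_{w'}\Big(\min_{0\le r\le d}\Gamma_r\Big)\cD(w',RS),\qquad\text{where }\Gamma_r=\prod_{i=d-r}^{d-1}\frac{w'}{wR^i}.
\]
The maximum is over dyadic $w'$ in a range $w\ll w'\ll wR^{d-1}$, whose implied constants depend only on $d$.
\end{lemma}

\begin{proof}
For $0\le s<R$, let $D_s$ be the multiplier whose symbol at $\xi$ is the symbol of $\Delta_{w,S}$ at $\xi\circ U^{-Ss}$. A change of variables on the torus gives
\[
\|\Delta_{w,S}\mu_{t+Ss}\|_{p'}=\|D_s\mu_t\|_{p'}.
\]
Define $\varphi_\xi(v)=w\,\xi\big((u/S-v)^{d-1}\big)$, where $\xi$ acts in the variable $u$. The coefficient of $v^{d-1-i}$ in $\varphi_\xi(v+s)$ is $\pm\binom{d-1}iwS^{-i}\xi((u-Ss)^i)$. Thus $\xi\mapsto\varphi_\xi$ is an isomorphism, and
\begin{equation}\label{dual}
|U^s\varphi_\xi|_1\asymp w|\xi\circ U^{-Ss}|_S^*,\qquad|\varphi_\xi|_R\asymp wR^{d-1}|\xi|_{RS}^*.
\end{equation}
On the support of the symbol of $D_s$ we have $|U^s\varphi_\xi|_1\asymp1$, and hence $1\ll|\varphi_\xi|_R\ll R^{d-1}$. It follows that $D_s=\sum_{w'}D_s\Delta_{w',RS}$, where $w'$ takes the $O(\log2R)$ dyadic values in the stated range.

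Fix $w'$ and put $K=wR^{d-1}/w'$, so that $\Gamma_r=R^{r(r-1)/2}K^{-r}$. Given $h_s\in L^p(\bT^d)$, the functions $F_s=\widetilde\Delta_{w',RS}D_sh_s$ satisfy the hypotheses of Lemma \ref{annulus}, by \eqref{dual}. Also $\|F_s\|_p\ll\|h_s\|_p$. Therefore
\[
\big\|\E_s\widetilde\Delta_{w',RS}D_sh_s\big\|_p^p\ll R^\eps\,\Gamma_r\,\E_s\|h_s\|_p^p.
\]
The multipliers are self-adjoint. Applying the dual inequality to $\Delta_{w',RS}\mu_t$, we obtain
\[
\Big(\E_s\|D_s\Delta_{w',RS}\mu_t\|_{p'}^{p'}\Big)^{1/p'}\ll(R^\eps\Gamma_r)^{1/p}\|\Delta_{w',RS}\mu_t\|_{p'}.
\]
Take the $L^{p'}$ average over the multiples $t$ of $RS$ in $[0,H)$, sum over $w'$, and raise to the power $p$.
\end{proof}

\subsection{The Diophantine input}
Put $L=N/q$. The exponent $\kappa$ enters through the identity
\begin{equation}\label{identity}
q^{-\kappa}N^{d-1}=\delta L^\kappa.
\end{equation}
We record two consequences of \eqref{admissible} for the numbers $n\alpha+k$, where $0\le n<N$ and $k\in\Z$.
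\begin{enumerate}
\item[(A1)] Any two of them differ by $\gg q^{-\kappa}$. In particular, $N\ll q^\kappa$.
\item[(A2)] Modulo $1$, they form $L$ blocks of $q$ points, and each block is obtained from a translate of $q^{-1}\Z/\Z$ by moving each point by at most $1/q$. In particular, their discrepancy is $O(1/q)$, and an interval of length $O(1/q)$ contains $O(L)$ of them.
\end{enumerate}

\begin{lemma}\label{top}
For all $w>0$,
\[
\cD(w,H)\ll\frac{(1+w/\delta)^\sigma}N\cdot\frac{H^{d-1}}w\prod_{i=0}^{d-2}\max\Big\{1,\frac{H^i}w\Big\}.
\]
\end{lemma}

\begin{proof}
Put $\ell=w/H^{d-1}$ and $Y=\min\{L,1+q^\kappa\ell\}$. By \eqref{identity},
\[
Y\le1+L^{1-\sigma}(L^{-\kappa}w/\delta)^\sigma=1+(w/\delta)^\sigma.
\]
It suffices to prove the bound with $Y$ in place of $(1+w/\delta)^\sigma$. When $S=H$, the only value of $t$ is $0$.

\medskip\noindent\textbf{Case 1.} Suppose $\ell\le4/q$. We count the $f=x_{n'}-x_n+z$ with $|f|_H\le w$. By (A1) and (A2), there are $O(Y)$ choices for $(n',z_{d-1})$. For each $i\le d-2$ there are then $O(\max\{1,w/H^i\})$ choices for $z_i$. Now apply \eqref{DM}, noting that $(w_H/w)^d=N^{-1}\prod_{i=0}^{d-1}(H^i/w)$.

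\medskip\noindent\textbf{Case 2.} Suppose $\ell>4/q$. Then $w>4H^{d-2}$, so the symbol of $\Delta_{w,H}$ vanishes at $\xi\in\Z^d$ unless $\xi_0=\cdots=\xi_{d-2}=0$. Hence $\Delta_{w,H}\mu_0(y)=\E_nF(y_{d-1}-n\alpha)$, for a function $F$ on $\bT$ with mean zero and variation $O(1/\ell)$. By (A2) and Koksma's inequality, this is $O(1/(q\ell))$. Therefore
\[
\cD(w,H)\ll(q\ell)^{-p}\le\frac L{N\ell}.
\]
Finally, (A1) gives $L\ll q^{\kappa-1}\le q^\kappa\ell$, so $L\ll Y$.
\end{proof}

Let $S_0$ be the largest dyadic number not exceeding $N^{(\gamma-\sigma)/d^2}$. As $N$ is large, we have $w_{S_0}<\frac12$. A single application of Lemma \ref{transfer} gives a bound that loses $N^\eps$.

\begin{lemma}\label{lossy}
If $S\le S_0$ and $w\ge w_S$ then, for every $\eps>0$,
\[
\cD(w,S)\ll N^\eps(w_S/\delta)^\sigma(w_S/w)^\gamma.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{transfer} with $R=H/S$, and consider one value $w'$. As $w'\gg\delta$, Lemma \ref{top} gives
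\[
\cD(w',H)\ll\frac{(w'/\delta)^\sigma}N\prod_{i=d-r}^{d-1}\frac{H^i}{w'}
\]
for some $r\in\{1,\ldots,d\}$. Since $\Gamma_{r-1}=\Gamma_r\,wR^{d-r}/w'$, we have
\[
\min\{\Gamma_{r-1},\Gamma_r\}\le\Gamma_r\,(wR^{d-r}/w')^\sigma.
\]
The product of these two bounds is
\[
\frac{(wR^{d-r}/\delta)^\sigma}N\prod_{i=d-r}^{d-1}\frac{S^i}w.
\]
If $r=d$, this equals $(w_S/\delta)^\sigma(w_S/w)^{d-\sigma}$. If $r<d$, it is
\[
\ll S^{d(d-1)/2}N^{-(\gamma-\sigma)(d-r)}(\delta/w)^{r-\sigma}\le(\delta/w)^{r-\sigma},
\]
by the choice of $S_0$. Both bounds suffice, because $r-\sigma\ge\gamma$ and $\delta\le w_S\le w$.
\end{proof}

\subsection{Close pairs}
The next lemma bounds the multiplicity below the mean spacing in terms of the multiplicity at the mean spacing on longer time scales.

\begin{lemma}\label{close}
Let $S\le S_0$ and $0<w\le w_S$, and put $Q(S')=(w/w_{S'})^\gamma\cM(w_{S'},S')$. Then
\[
\cM(w,S)^\theta\ll(1+w/\delta)^{\sigma\theta}+\sum_{S<S'\le S_0}Q(S')^\theta+Q(S_0)^\theta\log N,
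\]
where $S'$ runs over dyadic numbers.
\end{lemma}

\begin{proof}
For dyadic $S'\in[S,H]$, put $W(S')=w_{\min\{S',S_0\}}$, and let $t[S']$ be the largest multiple of $S'$ not exceeding $t$. Let $f$ be counted by $m(n,t;w,S)$, and consider the numbers
\[
|U^{t[S']}f|_{S'}\qquad(S'=S,2S,\ldots,H).
\]
The first is at most $W(S)$, the last is $|f|_H$, and by \eqref{norms} each is at most a constant $C=C(d)$ times its predecessor. Hence either
\begin{equation}\label{resonant}
|f|_H\le w_{S_0},
\end{equation}
or there is a dyadic $S'\in(S,H]$ with
\begin{equation}\label{crossing}
W(S')<|U^{t[S']}f|_{S'}\le CW(S').
\end{equation}
Accordingly $m(n,t;w,S)\le m_0+\sum_{S'}m_{S'}$, where $m_0$ and $m_{S'}$ count those $f$ that also satisfy \eqref{resonant} and \eqref{crossing}, respectively. As $\theta<1$, it suffices to bound the $\theta$th moments of these terms separately.

Fix $S'$, $n$ and $t'=t[S']$. At most $m(n,t';CW(S'),S')$ elements of $X_n$ satisfy \eqref{crossing}. By Lemma \ref{remez}, each is counted for a proportion $O((w/W(S'))^\gamma)$ of the $t$ with $t[S']=t'$. Jensen's inequality, followed by averaging over $t'$ and $n$, gives
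\[
\E_t\E_n\,m_{S'}^\theta\ll\big((w/W(S'))^\gamma\cM(CW(S'),S')\big)^\theta.
\]
If $S'\le S_0$, this is $O(Q(S')^\theta)$ by \eqref{DM}. If $S'>S_0$, then $|U^{t''}f|_{S_0}\ll|U^{t'}f|_{S'}$ for every $t''\in[t',t'+S')$. With \eqref{DM}, this gives $\cM(Cw_{S_0},S')\ll\cM(w_{S_0},S_0)$. These $O(\log N)$ values of $S'$ thus contribute $O(Q(S_0)^\theta)$ each.

It remains to treat $m_0$. Fix $n$. As $w_{S_0}<\frac12$, each $n'$ gives at most one $f\in X_n$ satisfying \eqref{resonant}. Any such $f$ has $|f_{d-1}|\le1/H\le1/q$, so by (A2) there are $O(L)$ of them. One is $f=0$. Order the others by $|f_{d-1}|$. By (A1) and \eqref{identity}, the $j$th of them satisfies
\[
|f|_H\gg jq^{-\kappa}H^{d-1}\ge j\delta L^\kappa.
\]
Since $\sigma<\gamma$, Lemma \ref{remez} yields
\[
\E_t\,m_0\ll1+\sum_{j\ll L}\Big(\frac w{j\delta L^\kappa}\Big)^\sigma\ll1+(w/\delta)^\sigma L^{1-\sigma-\kappa\sigma}=1+(w/\delta)^\sigma.
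\]
Another application of Jensen's inequality completes the proof.
\end{proof}

\subsection{Removing the loss}
We now prove Proposition \ref{main}. Put $\lambda=(\sigma+\gamma)/2$, and let $\cK\ge1$ be the least number such that
\begin{equation}\label{K}
\cD(w,S)\le\cK\,(w_S/\delta)^\lambda(w_S/w)^\gamma\qquad(S\le S_0,\ w\ge w_S).
\end{equation}
It is finite by Lemma \ref{lossy}. From \eqref{MD} we get
\begin{equation}\label{KM}
\cM(w_S,S)\ll\cK\,(w_S/\delta)^\lambda\qquad(S\le S_0).
\end{equation}
As $w_1=\delta$, the proposition will follow once we show that $\cK\ll1$.

Insert \eqref{KM} into Lemma \ref{close}. Since $\lambda<\gamma$, the resulting bounds for $Q(S')$ decrease geometrically. If $S\le S_0^{3/4}$, then $(w_S/w_{S_0})^{\gamma-\lambda}$ is bounded by a negative power of $N$, which absorbs the logarithm. Thus
\begin{equation}\label{fine}
\cM(w,S)\ll(1+w/\delta)^\sigma+\cK\,(w/w_S)^\gamma(w_S/\delta)^\lambda\qquad(S\le S_0^{3/4},\ w\le w_S).
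\end{equation}

Now fix $S\le S_0$ and $w\ge w_S$, and write $Y=(w_S/\delta)^\lambda(w_S/w)^\gamma$. If $S\ge S_0^{1/2}$, then $(w_S/\delta)^{\lambda-\sigma}$ exceeds a fixed positive power of $N$, and Lemma \ref{lossy} gives $\cD(w,S)\ll Y$.

Suppose instead that $S<S_0^{1/2}$. Let $R\in[1,S_0^{1/4}]$ be dyadic, and put $Z=R^{(d-1)/2}$, so that $w_{RS}=Zw_S$. We apply Lemma \ref{transfer} and consider one value $w'$. The implied constants below do not depend on $R$.

\medskip\noindent\textbf{Case 1.} Suppose $w'\ge Zw_S$. We have
\[
\min\{\Gamma_0,\Gamma_1\}\le\Gamma_1^\gamma=\Big(\frac{w'}{wZ^2}\Big)^\gamma.
\]
By \eqref{K},
\[
\Gamma_1^\gamma\,\cD(w',RS)\le\Big(\frac{w'}{wZ^2}\Big)^\gamma\cK\Big(\frac{Zw_S}\delta\Big)^\lambda\Big(\frac{Zw_S}{w'}\Big)^\gamma=\cK Z^{\lambda-\gamma}Y.
\]

\medskip\noindent\textbf{Case 2.} Suppose $w'<Zw_S$. We have $\Gamma_{d-1}=(w/w')\,(w'/(wZ))^d$. By \eqref{DM} and \eqref{fine}, and since $w'\gg\delta$,
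\begin{align*}
\Gamma_{d-1}\cD(w',RS)&\ll\Big(\frac{w_S}w\Big)^d\frac w{w'}\,\cM(w',RS)\\
&\ll\Big(\frac{w_S}w\Big)^d\frac w{w'}\left[\Big(\frac{w'}\delta\Big)^\sigma+\cK Z^{\lambda-\gamma}\Big(\frac{w'}{w_S}\Big)^\gamma\Big(\frac{w_S}\delta\Big)^\lambda\right].
\end{align*}
The last expression decreases in $w'$, and $w'\gg w$, so we may replace $w'$ by $w$. As $\sigma<\lambda$ and $d-\sigma\ge d-\gamma\ge\gamma$, the result is $\ll(1+\cK Z^{\lambda-\gamma})Y$.

\medskip
Combining these estimates with the definition of $\cK$, we obtain
\[
\cK\le C_1R^\eps\big(1+\cK R^{-(\gamma-\lambda)(d-1)/2}\big),\qquad C_1=C_1(d,C_0,\eps).
\]
Take $\eps=(\gamma-\lambda)(d-1)/4$, and then fix a dyadic $R$ with $C_1R^{-\eps}\le\frac12$. This choice is permitted because $N$ is large. We conclude that $\cK\le2C_1R^\eps\ll1$, which proves Proposition \ref{main}.

\subsection{Completion of the proof}\label{completion}
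Assume now that $\alpha$ satisfies \eqref{dio}. Given $N_0\in\N$, let $q$ be the largest denominator of a convergent to $\alpha$ with $q\le N_0$. Then $\|h\alpha\|\ge\|q\alpha\|\gg q^{-\kappa}$ for $0<h\le N_0$. Hence $q\lfloor N_0/q\rfloor$ is an admissible integer in $(N_0/2,N_0]$, with $C_0$ depending only on $\alpha$. Replacing $P(n)$ by $P(n+t_0)$ does not change $\alpha$, so in Proposition \ref{main} we may let $t$ run over any $H$ consecutive integers.

For an interval $J$ of integers, let $\nu_J$ be the counting measure on the points $x_n\in V/\Lambda$ with $n\in J$. The next lemma removes the average over $t$.

\begin{lemma}\label{every}
If $J$ consists of $N$ consecutive integers and $w>0$, then
\[
\|\Delta_w\nu_J\|_{p'}\ll w^{-d}E(Nw^d).
\]
\end{lemma}

\begin{proof}
Let $k_w=(2w)^{-d}\bm1_{[-w,w]^d}$. We first show that
\begin{equation}\label{upper}
\|k_w*\nu_J\|_{p'}\ll N+w^{-d}(Nw^d)^{1/p'}.
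\end{equation}
Choose an admissible $N_1\in(2N,4N]$, with associated parameters $H_1$ and $\delta_1$. For $n\in J$, let $m_J(n)$ count the pairs $(n',z)\in J\times\Lambda$ with $|x_{n'}-x_n+z|_1\le\delta_1$. There are at least $N\gg H_1$ consecutive integers $t$ for which $J\subseteq[t,t+N_1)$. By \eqref{shift} and the first bound of Proposition \ref{main},
\[
\sum_{n\in J}m_J(n)^\theta\ll N.
\]
If $w\le\delta_1/2$, the calculation in \eqref{palm} now gives $\|k_w*\nu_J\|_{p'}^{p'}\ll w^{-d\theta}N$, which implies \eqref{upper}. For larger $w$, the function $k_w$ is at most a constant times an average of translates of $k_{\delta_1/2}$, so the norm is $O(N)$. This proves \eqref{upper}.

As in Lemma \ref{compare}, the same bound holds for $\|\Delta_w\nu\|_{p'}$ whenever $\nu$ is a signed measure with $|\nu|\le\nu_J$. This settles the lemma when $v:=Nw^d\le4$.

Suppose $v>4$. We may assume that $w\le2$, so that $Nv^{-1/2}\gg1$. Choose an admissible $N_2\in(N_0/2,N_0]$, where $N_0=\lceil Nv^{-1/2}\rceil$. Then $N_2\le N$ and $1\le N_2w^d\asymp v^{1/2}$. The difference
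\[
\nu_J-\frac1{N_2}\sum_{t\in J}\nu_{[t,t+N_2)}
\]
is dominated by the counting measures of two intervals of length $N_2$. By the previous paragraph, its image under $\Delta_w$ has norm $O(N_2)$. For the sum over $t$, cover $J$ by $O(N/H_2)$ intervals of length $H_2$, where $H_2$ is the dyadic number in $[N_2,2N_2)$. The second bound of Proposition \ref{main} and H\"older's inequality give
\[
\frac1{N_2}\sum_{t\in J}\|\Delta_w\nu_{[t,t+N_2)}\|_{p'}\ll N(N_2w^d)^{-\gamma/(dp)}\ll Nv^{-c}.
\]
Altogether, $\|\Delta_w\nu_J\|_{p'}\ll Nv^{-c}=w^{-d}v^{1-c}$.
\end{proof}

Let $T$ be as in Theorem \ref{t2}, and apply Lemma \ref{reduction}. Condition \eqref{dio} is preserved on multiplying $\alpha$ by a non-zero rational. Put $\Omega=\Phi^{-1}((-1,1)^d)$. For a suitable vector $\mathbf y_0$, the map $y\mapsto\bbet=\Phi(y)+\mathbf y_0$ sends $x_n$ to $T^n\bx$. It also carries Haar measure on $V/\Lambda$ to Haar measure on $\bT^d$. For $\rho<\frac12$,
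\begin{equation}\label{lift}
\#\{n\in J\colon\|T^n\bx-\bbet\|<\rho\}=\sum_{\zeta\in\Phi^{-1}(\Z^d)/\Lambda}(\bm1_{\rho\Omega}*\nu_J)(y+\zeta).
\end{equation}
The sum has $O_T(1)$ terms. It is therefore enough to estimate the mean-zero function
\[
F_{J,\rho}=\bm1_{\rho\Omega}*\nu_J-N\cL^d(\rho\Omega),
\]
which we do for all $\rho>0$.

The kernel of $\widetilde\Delta_w$ has integral zero, so $\widetilde\Delta_w\bm1_{\rho\Omega}$ has norm $O(\rho^d\min\{1,w/\rho\})$ in $L^1(\R^d)$. Young's inequality and Lemma \ref{every} give
\[
\|\Delta_wF_{J,\rho}\|_{p'}\ll\min\{1,w/\rho\}(\rho/w)^dE(Nw^d).
\]
For $w\ge\rho$, the right-hand side is at most $(\rho/w)^{dc}E(N\rho^d)$. For $w<\rho$, it is at most $(w/\rho)^{1-d/p}E(N\rho^d)$, and $1-d/p\ge\frac12$. Thus
\begin{equation}\label{pieces}
\|\Delta_{2^l\rho}F_{J,\rho}\|_{p'}\ll2^{-c|l|}E(N\rho^d)\qquad(l\in\Z).
\end{equation}
Summing over $l$ gives $\|F_{J,\rho}\|_{p'}\ll E(N\rho^d)$. This completes the proof of Theorem \ref{t2}.

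\section{Proof of Theorem \ref{t1}}

\subsection{Convergence part}
A ball of radius $\psi(n)$ has measure $(2\psi(n))^d$. By the Borel--Cantelli lemma, the convergence case of \eqref{dichotomy} holds for every sequence.

\subsection{Divergence part}
Assume \eqref{dio}. We prove \eqref{count}. This gives (b) for every skew-shift of frequency $\alpha$, and hence (c), by Example \ref{ex}. Let $\cN_N(\bbet)$ be the left-hand side of \eqref{count}.

\begin{lemma}\label{variance}
If $\Psi(N)\ge1$, then $\|\cN_N-\Psi(N)\|_{p'}\ll\Psi(N)^{1-c/2}$.
\end{lemma}

\begin{proof}
Let $\rho_k=2^{-k}\rho_0$, for some $\rho_0>0$, and let $J_k$ be finitely many intervals of integers. We claim that
\begin{equation}\label{orth}
\Big\|\sum_kF_{J_k,\rho_k}\Big\|_{p'}\ll E\Big(\sum_k|J_k|\rho_k^d\Big).
\end{equation}
For each $l\in\Z$, the inequality
\[
\Big\|\sum_k\widetilde\Delta_{2^l\rho_k}G_k\Big\|_r^r\ll\sum_k\|G_k\|_r^r
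\]
holds for $r=1$ by the triangle inequality, and for $r=2$ by Parseval's identity. By interpolation it holds for $r=p'$. Take $G_k=\Delta_{2^l\rho_k}F_{J_k,\rho_k}$, use \eqref{pieces}, and sum over $l$. The left-hand side of \eqref{orth} is then
\[
\ll\Big(\sum_kE(|J_k|\rho_k^d)^{p'}\Big)^{1/p'}.
\]
Now $E(v)^{p'}\asymp v+v^{(1-c)p'}$, and the latter function is superadditive. This proves \eqref{orth}.

Write $\Psi=\Psi(N)$ and let $m\in\N$. As in \eqref{lift}, it suffices to bound the distance in $L^{p'}$ between the function
\[
\sum_{n\le N}\bm1_{\psi(n)\Omega}*\nu_{\{n\}}
\]
and its mean. Round each $\psi(n)$ down, or up, to an integer power of $2^{1/m}$. This gives a minorant and a majorant whose means differ by $O(\Psi/m)$. The rounded radii are non-increasing, so their level sets are intervals. Sort these level sets into $m$ classes, according to the exponent of $2^{1/m}$ modulo $m$, and apply \eqref{orth} to each class. The minorant and the majorant are then each within $O(m\Psi^{1-c})$ of their means. Therefore
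\[
\|\cN_N-\Psi\|_{p'}\ll m\Psi^{1-c}+\Psi/m,
\]
and we take $m=\lceil\Psi^{c/2}\rceil$.
\end{proof}

Let $N_i$ be the least integer with $\Psi(N_i)\ge i^{4/c}$, so that $\Psi(N_i)=i^{4/c}+O(1)$. By Lemma \ref{variance} and Markov's inequality,
\[
\cL^d\big\{\bbet\colon|\cN_{N_i}(\bbet)-\Psi(N_i)|>\Psi(N_i)^{1-c/4}\big\}\ll i^{-p'}.
\]
This is summable, and $c/4=1/(8d^4)$. Hence \eqref{count} holds along the sequence $(N_i)$ for almost every $\bbet$. Both $\cN_N(\bbet)$ and $\Psi(N)$ are non-decreasing in $N$, and
\[
\Psi(N_{i+1})-\Psi(N_i)\ll\Psi(N_i)^{1-c/4}.
\]
Thus \eqref{count} holds for all large $N$.

\subsection{Necessity of the Diophantine condition}
Suppose \eqref{dio} fails. Choose $\be\in\Z^d$ with $\pi(\be)=1$. The image of $A-I$ is the kernel of $\pi$, so there exists $\bx$ with $(A-I)\bx+\bb=\alpha\be$. By \eqref{An},
\[
T^n\bx=\bx+\alpha A_n\be.
\]
The sequence \eqref{moment} is an orbit of this form for the second map in Example \ref{ex}, with $\be=(1,\ldots,1)$ and $\bx=\bm0$. To disprove both (b) and (c), it is therefore enough to show that no such orbit has the Kurzweil property.

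Choose integers $2^d\le q_1<q_2<\cdots$ and $a_i$ with
\[
|q_i\alpha-a_i|\le2^{-i(d+1)}q_i^{-\kappa}.
\]
Put $N_0=0$ and $N_i=2^iq_i$, and define $\psi(n)=N_i^{-1/d}$ for $N_{i-1}<n\le N_i$. Then $\psi$ is non-increasing, and
\[
\sum_n\psi(n)^d=\sum_i\Big(1-\frac{N_{i-1}}{N_i}\Big)=\infty.
\]
By \eqref{binom}, the integer vector $A_n\be$ is $O(n^d)$, and its residue modulo $q_i$ depends only on $n$ modulo $d!\,q_i$. Hence the points $\bx+(a_i/q_i)A_n\be$ take $O(q_i)$ values in $\bT^d$. For $n\le N_i$, the distance from $T^n\bx$ to the corresponding point is
\[
\ll N_i^d\Big|\alpha-\frac{a_i}{q_i}\Big|\le2^{-i}q_i^{-1/d}\le N_i^{-1/d}.
\]
The balls $B(T^n\bx,\psi(n))$ with $N_{i-1}<n\le N_i$ are thus covered by $O(q_i)$ balls of radius $O(N_i^{-1/d})$. Their union has measure $O(2^{-i})$, so the lim sup set is null. This completes the proof of Theorem \ref{t1}.

\begin{proof}[Proof of Corollary \ref{c1}]
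If $\psi(n)$ does not tend to $0$, then the series diverges, and $\cT(\bome,\psi)=\bT^d$ because the orbit is uniformly distributed. Suppose $\psi(n)\to0$. The convergence case follows from the natural cover, as $f(2\rho)\le2^df(\rho)$. In the divergence case, apply Theorem \ref{t1} to the non-increasing function $\min\{\frac14,f(\psi(n))^{1/d}\}$, and then apply Lemma \ref{limsup}(ii).
\end{proof}

\section{Proof of Theorem \ref{t3}}

Pass to jets by Lemma \ref{reduction}. Let $N=q$ be the denominator of a convergent to $\alpha$. Then $\|h\alpha\|\ge1/(2q)$ for $0<h<q$, so $N$ is admissible with $C_0=2$.

Let $C\ge1$. Apply Proposition \ref{main} to $P(n+N)$, and sum over $w=2^kC\delta$ for $k\ge0$. We find an interval $J\subseteq[N,4N)$ of $N$ integers such that
\[
\big\|N^{-1}\Pi_{C\delta}\nu_J-1\big\|_1\ll C^{-\gamma/p}.
\]
Let $G\subseteq V/\Lambda$ be the set of points at distance at least $C^2\delta$ from every $x_n$ with $n\in J$. The kernel of $\Pi_{C\delta}$ has mass $O(1/C)$ outside the cube of radius $C^2\delta$. Hence the integral of $|N^{-1}\Pi_{C\delta}\nu_J|$ over $G$ is $O(1/C)$, and so
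\[
\cL^d(G)\ll C^{-\gamma/p}.
\]
This holds for infinitely many $N$. By the reverse Fatou lemma, the set of $y$ with
\[
\liminf_{n\to\infty}n^{1/d}\|x_n-y\|\le4^{1/d}C^2
\]
has measure $1-O(C^{-\gamma/p})$. Let $C\to\infty$ and apply $\Phi$. We conclude that $\liminf n^{1/d}\|\bome_n-\bbet\|$ is finite for almost every $\bbet$. By Lemma \ref{limsup}(i), it is zero for almost every $\bbet$.

In particular, $\limsup B(\bome_n,n^{-1/d})$ has full measure. Let $\tau>1/d$ and $\psi(n)=n^{-\tau}$ for large $n$. Lemma \ref{limsup}(ii), with $f(\rho)=\rho^{1/\tau}$, gives $\cH^{f}(\cT(\bome,\psi))=\infty$. The natural cover shows that the dimension is at most $1/\tau$. This completes the proof of Theorem \ref{t3}.

\begin{proof}[Proof of Corollary \ref{c2}]
Write $\partial P(n)=P(n+1)-P(n)$. The sequence
\[
(\partial^{d-1}P(n),\ldots,\partial P(n),P(n))
\]
is an orbit of the standard skew-shift, with irrational frequency $\partial^dP$. Apply Theorem \ref{t3} and project to the last coordinate.
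\end{proof}

\end{document}
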